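# All large periods for conservative surface homeomorphisms with rational rotation direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a homeomorphism of a closed oriented surface of genus $g\ge2$, isotopic to the identity and preserving a probability measure of full support whose rotation vector has rational direction. Prasad and Guihéneuf–Le Calvez–Passeggi proved that if $f\neq\mathrm{id}$, its minimal periods are unbounded. We prove that every sufficiently large integer is a minimal period. If the rotation vector is $ch$, with $c>0$ and $h$ a nonzero integral class, then every $n\ge g+\max\{g,\lceil 1/c\rceil\}$ is the minimal period of a non-contractible orbit, and there are at least $(3c/\pi^2-o(1))N^2$ types of periodic orbits of period at most $N$. The term $1/c$ and the constant $3c/\pi^2$ are optimal, and the threshold must grow at least like a power of the genus.

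## 1. Introduction

Throughout, $\Sigma=\mathbb D/G$ is a closed connected oriented hyperbolic surface of genus $g\ge 2$, and $\wedge$ is the intersection form on $H_1(\Sigma;\mathbb R)$. Let $f\in\operatorname{Homeo}_0(\Sigma)$ and let $I$ be an isotopy from the identity to $f$. Write $I(z)$ for the trajectory of $z$. Lifting $I$ gives the unique lift $\tilde f$ of $f$ that commutes with $G$.

The rotation vector of an invariant probability measure $\mu$ is defined by
$$\langle[\alpha],\operatorname{rot}(\mu)\rangle=\int_\Sigma\Big(\int_{I(z)}\alpha\Big)\,d\mu(z)\qquad(\alpha\text{ a closed 1-form}).$$
It has *rational direction* if it is a real multiple of an integral class. A periodic orbit of minimal period $n$ traces a loop under $n$ iterations of $I$. The free homotopy class and the homology class of the orbit are those of this loop.

### Previous results

Suppose that $f\ne\mathrm{id}$ preserves a probability measure $\mu$ of full support, and that $\operatorname{rot}(\mu)$ has rational direction.

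* When $\mu$ is an area and $\operatorname{rot}(\mu)=0$, the minimal periods are unbounded. This is due to Franks–Handel [FH] for diffeomorphisms and to Le Calvez [L1] for homeomorphisms.
* Prasad [P, Theorem A] extended this to all rational directions. For $\operatorname{rot}(\mu)\neq0$ he also found one non-contractible orbit of period at most the number $d$ in Theorem A below [P, Proposition 4.2].
* Guihéneuf, Le Calvez and Passeggi [GLP] independently proved unboundedness for every $\mu$ of full support. They obtain a free homotopy class $\kappa$ and integers $r,s$ such that, for each $p/q\in[0,1]$, some point of period at least $q/s$ traces $\kappa^p$ in time $rq$. The integers $r,s$ depend on $f$ and are not estimated. Minimal periods and the rate of quadratic growth are therefore determined only up to unknown factors.

García-Sassi, Guihéneuf and Lessa [GGL] later realized rational points of certain pieces of the rotation set by periodic orbits, again with an unspecified factor in the period. Without a rationality assumption, Le Calvez [L2] showed that either the periods are unbounded or all periodic points are fixed. Atallah, Batoréo and Ferreira [ABF1, ABF2] obtain large periods for symplectic diffeomorphisms under hypotheses on the fixed points.

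### New results

Our measures may have atoms. The first two theorems are strongest when $h$ is taken primitive.

**Theorem A (an explicit threshold).** *Let $f\in\operatorname{Homeo}_0(\Sigma)$ preserve a probability measure $\mu$ of full support with $\operatorname{rot}(\mu)=ch$, where $c>0$ and $0\neq h\in H_1(\Sigma;\mathbb Z)$. Put*
$$d=g-1+\max\{g,\lceil 1/c\rceil\}.$$
*There is a nonzero $v\in H_1(\Sigma;\mathbb Z)$ such that, for every reduced fraction $p/n\in(0,1/d)$, the map $f$ has a periodic orbit of minimal period $n$ and homology class $pv$. In particular, every integer $n>d$ is the minimal period of a non-contractible orbit.*

The *type* of a periodic orbit is the pair formed by its minimal period and its free homotopy class. Let $\mathcal N_f(N)$ be the number of types of non-contractible periodic orbits of minimal period at most $N$. It is a lower bound for the number of such orbits.

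**Theorem B (the optimal growth constant).** *Under the hypotheses of Theorem A, at least one of the following holds.*

1. *There is a non-separating simple closed curve $\gamma$ such that $f$ has an orbit of type $(n,\gamma^p)$ for every reduced $p/n\in(0,c)$.*
2. *The map $f$ has positive topological entropy, and $\liminf_{N\to\infty}\mathcal N_f(N)/N^3>0$.*

*Consequently,*
$$\liminf_{N\to\infty}\frac{\mathcal N_f(N)}{N^2}\ \ge\ \frac{3c}{\pi^2}.$$

Put $\Phi_\delta(n)=\#\{p\in\mathbb Z:0<p<\delta n,\ \gcd(p,n)=1\}$. Then $\Phi_\delta(n)\geq1$ for $n>1/\delta$, and $\sum_{n\le N}\Phi_\delta(n)\sim3\delta N^2/\pi^2$.

**Theorem C (the set of periods).** *Let $f\in\operatorname{Homeo}_0(\Sigma)$ preserve a probability measure $\mu$ of full support. Then either*

1. *some isotopy from the identity to $f$ fixes every periodic point of $f$, or*
2. *there is $\delta>0$ such that, for every $n$, the map $f$ has at least $\Phi_\delta(n)$ orbits of minimal period $n$.*

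*Thus the set of minimal periods is either $\{1\}$ or cofinite. If $\operatorname{rot}(\mu)$ has rational direction (possibly zero) and $f\ne\mathrm{id}$, the second alternative holds.*

Prasad also allows compact surfaces with boundary. Collapsing each boundary circle to a point preserves the genus, full support and rationality of the direction, and creates no orbit of period greater than one. So in [P, Theorem A], "unbounded minimal period" can be replaced by "every sufficiently large minimal period".

**Theorem D (sharpness).** *Fix $c>0$. In both statements, $f$ is a smooth area-preserving diffeomorphism of a closed surface of genus $g$, isotopic to the identity, with rotation vector $ch$ for a primitive class $h$.*

1. *For all $g\ge2$ and $\varepsilon>0$, there is such an $f$ with no minimal period in $[2,1/c)$ and with $\limsup\mathcal N_f(N)/N^2\le3(c+\varepsilon)/\pi^2$.*
2. *There is $C=C(c)$ such that, for all $n\ge2$ and $g\ge Cn^{10}$, there is such an $f$ whose only periodic points of period at most $n$ are contractible fixed points.*

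Let $n_0(g,c)$ be the least integer such that every map in Theorem A has all minimal periods $n\ge n_0(g,c)$. Theorems A and D give
$$\lceil1/c\rceil\le n_0(g,c)\le\lceil1/c\rceil+g\qquad\text{for }c<1/g.$$
For fixed $c$ and large $g$, they place $n_0(g,c)$ between a positive multiple of $g^{1/10}$ and $2g$. We do not determine the exact order in $g$.

### Method

Periodic Floer homology supplies a family of orbits of total period $d$ and total homology class $h$. Prasad uses one member of this family, whereas we use the whole family.

If a homologically nontrivial member has zero intersection with $h$, the Poincaré–Birkhoff theorem applies in its annular cover. Otherwise two members cross. We then pass to a cover that is a punctured torus and apply Franks' realization theorem. A theorem of Baumslag and Steinberg lets us choose this cover so that minimal periods do not drop on projection.

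The rescaling idea in Section 3 is Prasad's. The use of annular covers and maximal isotopies follows Le Calvez [L1, L2] and [GLP]; in particular, the Hamiltonian case of Theorem C is close to Le Calvez's arguments. Covers associated with crossing geodesics are used in rotation theory by Guihéneuf and Militon [GM].

## 2. Conventions and quoted results

A pair $(n,T)$, with $n\geq1$ and $T\in G$, is *realized* if $\tilde f^n(\tilde z)=T\tilde z$ for some $\tilde z\in\mathbb D$. Here $n$ need not be the minimal period. Conjugating $T$ preserves this property. We write $[T]$ for the class of $T$ in $H_1(\Sigma;\mathbb Z)$.

In $G$, and in any free group, the centralizer of a nontrivial element is cyclic, and it is the unique maximal cyclic subgroup containing that element. Subgroups of infinite index in $G$ are free. Those of finite index are closed orientable surface groups of genus at least two. In particular, any subgroup of $G$ generated by at most three elements is free.

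We use the following results.

**(F1) Orbit sets** [P, Proposition 4.1 and Lemma 4.4], based on [CPZ, LT]. *Let $\varphi$ be a smooth diffeomorphism of $\Sigma$, isotopic to the identity and preserving an area form. Let $\rho$ be the rotation vector of the normalized area. If $q\ge g$ is an integer and $q\rho$ is integral, then there are finitely many realized pairs $(n_i,T_i)$ with $\sum n_i=q+g-1$ and $\sum[T_i]=q\rho$.*

Indeed, [P, Proposition 4.1] gives nonzero periodic Floer homology in the class $(q+g-1)[S^1]+q\rho$ of the mapping torus $S^1\times\Sigma$, since its degree exceeds $2g-2$. A generator of the chain complex is the required family. Lemma 4.4 of [P] records this for the least admissible $q$, and its proof is the same for every $q$. Degenerate maps are covered by the limit argument at the start of Section 3.

**(F2) Poincaré–Birkhoff** (see [GLP, Theorem 2.1]). *Consider a homeomorphism, isotopic to the identity, of an open, half-open or closed annulus, and fix a lift. Suppose that it has periodic points of rotation numbers $r_1<r_2$, and that every essential simple loop in the interior meets its image. Then every reduced $p/n\in(r_1,r_2)$ is the rotation number of an orbit of period $n$.*

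**(F3) Ideal boundaries** [GLP, §§2.3–2.4]. *Let $X\subset\Sigma$ be a closed set, possibly empty, fixed pointwise by $I$. Let $U$ be a component of $\Sigma\setminus X$, and let $\tilde f_U$ be the lift of $f|_U$ to the universal cover $\tilde U$ determined by $I$. Let $S$ generate a nontrivial maximal cyclic subgroup of $\pi_1(U)$. Then the map induced on the open annulus $\tilde U/\langle S\rangle$ extends to at least one boundary circle. This circle consists of fixed points of rotation number $0$ for $\tilde f_U$.*

If $U$ is an annulus, the circle is a circle of prime ends. Otherwise it comes from the circle at infinity of $\tilde U$.

**(F4) Torus maps** [F, MZ]. *Let $F$ be a lift to $\mathbb R^2$ of a torus homeomorphism isotopic to the identity. Its rotation set is convex. If $u\in\mathbb Z^2$ and $u/n$ lies in the interior of this set, then $F^n(y)=y+u$ for some $y$.*

**(F5) Roots in free groups** [BS]. *Let $w$ be an element of the free group of rank two which is neither a proper power nor a member of a basis. If elements $A,B,V$ of a free group satisfy $w(A,B)=V^k$ with $k\ge2$, then $\langle A,B,V\rangle$ is cyclic.*

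**(F6) Maximal isotopies** [BCL]. *The isotopy $I$ can be chosen so that, if $X$ is the set of points fixed throughout $I$, no fixed point of $f$ outside $X$ has a trajectory contractible in $\Sigma\setminus X$.*

**(F7) Rotation theory in higher genus** [GGL, Theorem A and §1].

* *(a) If $\nu,\nu'$ are ergodic and $\operatorname{rot}(\nu)\wedge\operatorname{rot}(\nu')\neq0$, then $\operatorname{rot}(\nu)$ is a limit of rotation vectors of periodic orbits.*
* *(b) If $f$ has zero entropy, the closed geodesics associated with its non-contractible periodic orbits are simple, and any two have equal or disjoint images.*

We also use the Oxtoby–Ulam theorem [OU]. Any two atomless probability measures of full support on $\Sigma$ differ by a homeomorphism. On a closed disc, two finite atomless measures of full support, with equal mass and vanishing on the boundary, differ by a homeomorphism fixing the boundary pointwise.

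## 3. Orbit sets for arbitrary measures

**Proposition 1.** *Assume the hypotheses of Theorem A. Let $p\ge1$ and $q\ge g$ be integers with $p/q\le c$. Then there are realized pairs $(n_i,T_i)$ with*
$$\sum n_i=q+g-1,\qquad\sum[T_i]=ph.\tag{1}$$

*Proof.* Property (1) passes to uniform limits in $\operatorname{Homeo}_0(\Sigma)$. Indeed, the lifts commuting with $G$ also converge uniformly. Choose the realizing points in a compact fundamental domain. Only finitely many families of pairs can then occur, so along a subsequence the family is constant and the points converge.

*Step 1: $f$ is smooth and $\mu$ is given by an area form $\omega$.* The Nielsen class of contractible fixed points has index $2-2g\ne0$. Hence $\tilde f$ fixes a point $\tilde x$, over some $x\in\Sigma$.

The germ of $f$ at $x$ can be joined to the identity through symplectic germs fixing $x$: rescale it to its linear part and use the connectedness of $SL_2(\mathbb R)$. Cutting off the generating Hamiltonian gives Hamiltonian diffeomorphisms $\psi_j$ that are supported in discs shrinking to $x$ and agree with $f$ near $x$. The maps $f_j=\psi_j^{-1}f$ converge uniformly to $f$ and have rotation vector $ch$. Moreover, $\tilde f_j$ is the identity near $\tilde x$.

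Choose a smooth nonnegative 2-form $\eta_j$ of mass $cq/p-1$, supported in a disc about $x$ on which $f_j$ is the identity. Then $f_j$ preserves the area form $\omega+\eta_j$, whose normalized rotation vector is $(p/q)h$. By (F1), each $f_j$ satisfies (1). So does $f$.

*Step 2: $\mu$ has no atoms.* The statement is invariant under topological conjugacy, with $h$ transported by the conjugacy. By Oxtoby–Ulam, we may assume that $\mu$ is a smooth area. Then $f$ is a uniform limit of smooth area-preserving diffeomorphisms isotopic to the identity with the same rotation vector ([Fa]; see [P, §4.3]). Apply Step 1.

*Step 3: the general case.* Take a triangulation of mesh less than $\varepsilon$ whose 1-skeleton $E$ has $\mu(E)=0$. To obtain one, move a fine smooth triangulation by a finite-dimensional family of diffeomorphisms whose evaluation at each point is a submersion. By Fubini's theorem, almost every parameter works.

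The closed set $E\cup f^{-1}(E)$ is nowhere dense and $\mu$-null. On each component $Q$ of its complement, spread the mass $\mu(Q)>0$ uniformly with respect to area. This defines an atomless probability measure $\nu$ of full support, vanishing on $E\cup f^{-1}(E)$. For every triangle $P$,
$$\nu(P)=\mu(P)=\mu(f^{-1}P)=\nu(f^{-1}P).$$
Apply Oxtoby–Ulam in each triangle. We get a homeomorphism $\theta$ that fixes $E$ pointwise, preserves each triangle, and satisfies $\theta_*f_*\nu=\nu$. It is isotopic to the identity relative to $E$. Thus $f'=\theta f$ lies in $\operatorname{Homeo}_0(\Sigma)$, preserves $\nu$, and is $\varepsilon$-close to $f$.

We check that the rotation vector is unchanged. Let $\alpha$ be a closed 1-form, and let $F$ be a bounded measurable function that is a primitive of $\alpha$ in each open triangle. For $z\notin E\cup f^{-1}(E)$, the quantity
$$b(z)=\int_{I(z)}\alpha-F(f(z))+F(z)$$
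depends only on the lifted triangles containing $\tilde z$ and $\tilde f(\tilde z)$. It is therefore constant on each component $Q$, and it does not change when $f$ is replaced by $f'$. Hence
$$\langle[\alpha],\operatorname{rot}_f(\mu)\rangle=\int b\,d\mu=\int b\,d\nu=\langle[\alpha],\operatorname{rot}_{f'}(\nu)\rangle.$$
Step 2 applies to $f'$. Let $\varepsilon\to0$. ∎

## 4. Orbits with zero flux

**Proposition 2.** *Let $f$ preserve a probability measure $\mu$ of full support, and let $U$, $\tilde f_U$, $S$ be as in (F3). Suppose that $\tilde f_U^m(\tilde z)=S^k\tilde z$ for some $\tilde z\in\tilde U$ and $m,k\ge1$. Suppose also that the class $[S]\in H_1(\Sigma;\mathbb Z)$ satisfies*
$$[S]\wedge\operatorname{rot}(\mu)=0.$$
*Then, for every reduced $p/n\in(0,k/m)$, there is an orbit in $U$ of minimal period $n$ whose loop is freely homotopic in $U$ to $S^p$.*

*Proof.* Let $\hat U=\tilde U/\langle S\rangle$, with covering map $\pi:\hat U\to U$ and induced homeomorphism $\hat f$. We first show that every essential simple loop $\Gamma\subset\hat U$ meets its image.

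Suppose that $\hat f(\Gamma)\cap\Gamma=\emptyset$. Name the components of $\hat U\setminus\Gamma$ as $\Gamma^\pm$, with $\hat f(\Gamma)\subset\Gamma^+$. Since $\hat f$ fixes both ends, $\hat f(\overline{\Gamma^+})\subset\Gamma^+$. Choose a smooth function $\chi:\hat U\to[0,1]$ equal to $0$ on $\overline{\Gamma^-}$ and to $1$ on $\hat f(\overline{\Gamma^+})$. Then $d\chi$ has compact support, and $\chi\circ\hat f\ge\chi$, with strict inequality on $\Gamma$.

Summing over the sheets of $\pi$ gives a smooth closed form $\alpha=\pi_*d\chi$ with compact support in $U$. Extend it by zero to $\Sigma$. For every closed 1-form $\beta$ on $\Sigma$,
$$\int_\Sigma\alpha\wedge\beta=\int_{\hat U}d\chi\wedge\pi^*\beta=\pm\langle[\beta],[S]\rangle.$$
So $[\alpha]$ is Poincaré dual to $\pm[S]$, and $\langle[\alpha],\operatorname{rot}(\mu)\rangle=0$.

On the other hand, the continuous function $z\mapsto\int_{I(z)}\alpha$ vanishes outside $U$. On $U$ it equals
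$$\sum_{\hat z\in\pi^{-1}(z)}\big(\chi(\hat f(\hat z))-\chi(\hat z)\big).$$
It is thus nonnegative, and positive on $\pi(\Gamma)$. Since $\mu$ has full support, its integral is positive. This is a contradiction.

Now attach a boundary circle as in (F3). There are periodic points of rotation numbers $0$ and $k/m$. By (F2), for every reduced $p/n\in(0,k/m)$ there is a point $\tilde y$ with $\tilde f_U^n(\tilde y)=S^p\tilde y$. It lies in $\tilde U$, because the boundary has rotation number $0$.

Let $n'$, a divisor of $n$, be the minimal period of its projection to $U$. Write $\tilde f_U^{n'}(\tilde y)=V\tilde y$ with $V\in\pi_1(U)$. Then $V^{n/n'}=S^p$. So $V$ commutes with $S^p$ and lies in $\langle S\rangle$. It follows that $n/n'$ divides both $p$ and $n$, and hence $n'=n$. ∎

## 5. Crossing orbits

Two nontrivial elements of $G$ *cross* if their axes in $\mathbb D$ meet transversally. Call a subgroup $H<G$ *toral* if it is generated by two crossing elements. Such a group is non-abelian, hence free of rank two. We write $\bar W$ for the image of $W\in H$ in $H^{\rm ab}\cong\mathbb Z^2$.

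The following lemma is classical.

**Lemma 3.** *If $H$ is toral, the two elements of any basis of $H$ cross, and $\mathbb D/H$ is homeomorphic to a once-punctured torus.*

*Proof.* For hyperbolic matrices $A=\operatorname{diag}(\lambda,\lambda^{-1})$ and $B=(b_{ij})$ in $SL_2(\mathbb R)$,
$$\operatorname{tr}(ABA^{-1}B^{-1})=2-b_{12}b_{21}(\lambda-\lambda^{-1})^2.$$
The fixed points of $B$ separate $0$ from $\infty$ exactly when $b_{12}b_{21}>0$. So two elements cross exactly when their commutator has trace less than $2$. By Nielsen's theorem, the commutators of any two bases of a free group of rank two are conjugate up to inversion. This proves the first assertion.

The orientable surface $\mathbb D/H$ is the interior of either a one-holed torus or a pair of pants. In the second case, two boundary classes would form a basis with disjoint axes. ∎

**Lemma 4.** *Crossing elements $A,B\in G$ lie in a toral subgroup $H$ such that*

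* *$\bar A$ and $\bar B$ are linearly independent in $H^{\rm ab}$;*
* *$H$ is closed under roots: if $V\in G$ and $V^k\in H$ for some $k\ge1$, then $V\in H$.*

*Proof.* Put $H_0=\langle A,B\rangle$. Suppose that $H_i$ is toral and not closed under roots. Then some maximal cyclic subgroup $\langle V\rangle$ of $G$ meets $H_i$ in $\langle V^k\rangle$, with $k\ge2$.

The element $W=V^k$ is not a proper power in $H_i$, since all its roots lie in $\langle V\rangle$. The group $\langle H_i,V\rangle$ has three generators, so it is free, and it is not cyclic. By (F5), $W$ belongs to a basis $(W,W')$ of $H_i$. By Lemma 3, $W$ and $W'$ cross, and therefore so do $V$ and $W'$.

Thus $H_{i+1}=\langle V,W'\rangle$ is toral and contains $H_i$. The map $H_i^{\rm ab}\to H_{i+1}^{\rm ab}$ is injective, with image of index $k$.

Suppose this process never stops, and let $K=\bigcup H_i$. Then $K^{\rm ab}=\varinjlim H_i^{\rm ab}$ has rank two and is not finitely generated. But $K$ is a free group or a closed orientable surface group, so $K^{\rm ab}$ is free abelian. This is a contradiction. The last group of the process has both required properties. ∎

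**Proposition 5.** *Let $f\in\operatorname{Homeo}_0(\Sigma)$, and let $(a,A)$ and $(b,B)$ be realized pairs.*

1. *If $[A]\wedge[B]\ne0$, there is a nonzero $v\in H_1(\Sigma;\mathbb Z)$ such that, for every reduced $p/n\in(0,1/(a+b))$, there is an orbit of minimal period $n$ and homology class $pv$.*
2. *If $A$ and $B$ cross, then $\liminf\mathcal N_f(N)/N^3>0$.*

*Proof.* If $[A]\wedge[B]\neq0$, the corresponding closed geodesics meet transversally. After conjugating $B$, we may therefore assume in both parts that $A$ and $B$ cross.

Let $H$ be given by Lemma 4, and put $Y=\mathbb D/H$. The isotopy $I$ lifts to $Y$, where it moves points a bounded distance. It extends to an isotopy of the torus $Y\cup\{\infty\}$ fixing $\infty$. The first homology of this torus is $H^{\rm ab}$.

The resulting torus map has periodic points with rotation vectors $0$ (the point $\infty$), $\bar A/a$ and $\bar B/b$. Let $\Delta$ be the interior of the nondegenerate triangle with these vertices.

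**Claim.** *Let $u=(u_1,u_2)\in H^{\rm ab}$ and $n\ge1$ satisfy $u/n\in\Delta$ and $\gcd(u_1,u_2,n)=1$. Then $f$ has an orbit of minimal period $n$ whose free homotopy class is represented by some $W\in H$ with $\bar W=u$.*

By (F4), some point of the torus traces a loop of class $u$ in time $n$. This point is not $\infty$, since $u\ne0$. Hence $\tilde f^n(\tilde z)=W\tilde z$ for some $\tilde z\in\mathbb D$ and some $W\in H$ with $\bar W=u$.

Let $n'$ be the minimal period of the projection of $\tilde z$ to $\Sigma$, and write $\tilde f^{n'}(\tilde z)=V\tilde z$. Then $V^{n/n'}=W$. Since $H$ is closed under roots, $V\in H$ and $u=(n/n')\bar V$. The gcd condition gives $n'=n$. This proves the claim.

*Part 1.* Write $\bar A+\bar B=kw$, with $k\ge1$ and $w$ primitive in $H^{\rm ab}$. For a reduced $p/n\in(0,1/(a+b))$,
$$\frac{pw}{n}=\frac{pa}{kn}\cdot\frac{\bar A}{a}+\frac{pb}{kn}\cdot\frac{\bar B}{b}.$$
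The two coefficients are positive and their sum is less than $1$. So the claim applies to $u=pw$. Let $v$ be the image of $w$ in $H_1(\Sigma;\mathbb Z)$. It is nonzero because $[A]\wedge kv=[A]\wedge[B]\neq0$.

*Part 2.* The pairs $(u,n)$ in the claim are the primitive lattice points of an open cone in $\mathbb R^3$. The number of those with $n\le N$ is asymptotic to a positive multiple of $N^3$. It remains to show that a given type comes from boundedly many $u$.

The group $H$ is finitely generated and has no parabolic elements. So all closed geodesics of $Y$ lie in its compact convex core. Let $M$ bound the number of preimages in this core of a point of $\Sigma$. A parametrized closed geodesic of $\Sigma$ has at most $M$ closed lifts to $Y$, since a lift is determined by its initial point. Thus a nontrivial conjugacy class of $G$ contains at most $M$ conjugacy classes of $H$, and accounts for at most $M$ values of $u$. ∎

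## 6. Proofs of Theorems A, B and C

### Proof of Theorem A

Apply Proposition 1 with $p=1$ and $q=\max\{g,\lceil1/c\rceil\}$. We obtain realized pairs with $\sum n_i=d$ and $\sum[T_i]=h$. Choose $i$ with $[T_i]\ne0$.

Suppose that $[T_i]\wedge h=0$. Write $T_i=S^k$, where $k\ge1$ and $\langle S\rangle$ is maximal cyclic. Since $k/n_i\ge1/d$, Proposition 2 with $U=\Sigma$ gives the conclusion with $v=[S]$.

Otherwise $\sum_j[T_i]\wedge[T_j]\ne0$, so $[T_i]\wedge[T_j]\ne0$ for some $j\ne i$. Since $n_i+n_j\le d$, Proposition 5(1) gives the conclusion. ∎

### Proof of Theorem B

If the group elements of two realized pairs cross, then alternative 2 holds, by Proposition 5(2) and (F7)(b). Assume that no two cross.

Every nontrivial $T$ in a realized pair then represents a positive power of an oriented simple closed geodesic. Any two of these geodesics have equal or disjoint images, so only finitely many occur.

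For large $q$, put $p=\lfloor cq\rfloor$ and apply Proposition 1. Discard the pairs with $[T_i]=0$. Each remaining $T_i$ represents $\gamma_i^{k_i}$, where $k_i\ge1$ and $\gamma_i$ is a non-separating member of our finite collection. We have
$$\sum k_i[\gamma_i]=ph,\qquad\sum n_i\le q+g-1.$$
By disjointness, $[\gamma_i]\wedge h=0$ for every $i$.

We claim that $\sum k_i\ge p$. Consider the dual graph of the union of the $\gamma_i$. It has a vertex for each complementary region and an edge for each distinct curve. Intersection with $ph$ is a nonzero homomorphism on $H_1(\Sigma;\mathbb Z)$, and it factors through the first homology of this graph. It is therefore nonzero on some simple cycle of the graph. Represent that cycle by a loop $\lambda\subset\Sigma$ crossing each curve at most once. Then
$$p\le|[\lambda]\wedge ph|\le\sum k_i,$$
as claimed.

Hence, for some $i$,
$$\frac{k_i}{n_i}\ge\frac{\lfloor cq\rfloor}{q+g-1}.$$
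The right side tends to $c$ as $q\to\infty$. Along a subsequence, the selected oriented curve is always the same curve $\gamma$. Proposition 2 with $U=\Sigma$, applied along this subsequence, gives alternative 1.

In that case $\mathcal N_f(N)\ge\sum_{n\le N}\Phi_c(n)\sim3cN^2/\pi^2$. So the final inequality holds in both alternatives. ∎

### Proof of Theorem C

Choose $I$ and $X$ as in (F6). If $X$ contains every periodic point, alternative 1 holds. Otherwise some component $U$ of $\Sigma\setminus X$ contains a periodic point $z$, of period $m$ say.

The lift $\tilde f_U$ is an orientation-preserving homeomorphism of a plane without fixed points. By Brouwer's theorem it has no periodic points. Hence $\tilde f_U^m(\tilde z)=S^k\tilde z$, where $k\ge1$ and $S$ generates a nontrivial maximal cyclic subgroup of $\pi_1(U)$.

If $[S]\wedge\operatorname{rot}(\mu)=0$, Proposition 2 gives alternative 2 with $\delta=k/m$. The orbits obtained are distinct because distinct positive powers of $S$ are not conjugate in $\pi_1(U)$.

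If $[S]\wedge\operatorname{rot}(\mu)\ne0$, ergodic decomposition gives an ergodic measure $\nu$ with $[S]\wedge\operatorname{rot}(\nu)\ne0$. Apply (F7)(a) to $\nu$ and to the invariant measure on the orbit of $z$, whose rotation vector is $(k/m)[S]$. We obtain a periodic orbit whose homology class has nonzero intersection with $[S]$. Proposition 5(1) now gives alternative 2.

A fixed point always exists, by the Lefschetz theorem, so the set of periods is $\{1\}$ or cofinite.

Finally, suppose that $f\neq\mathrm{id}$ and that $\operatorname{rot}(\mu)$ has rational direction. Then $f$ has a non-fixed periodic point. This follows from Theorem A if $\operatorname{rot}(\mu)\ne0$, and from the theorem of [GLP] recalled in Section 1 if $\operatorname{rot}(\mu)=0$. So alternative 1 fails. ∎

## 7. Examples: proof of Theorem D

### Part 1

Decrease $\varepsilon$ so that the interval $(1/(c+\varepsilon),1/c)$ contains no integer. Choose $a$ with $c/(c+\varepsilon)<a<1$. Embed $(\mathbb R/\mathbb Z)\times[0,a]$ around a non-separating simple closed curve $\gamma$, and extend $dx\wedge dy$ to an area form on $\Sigma$ of total area $1$.

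Choose a smooth function $\sigma:[0,a]\to[0,c+\varepsilon)$ that vanishes near the endpoints and has integral $c$. Let $f(x,y)=(x+\sigma(y),y)$ on the annulus, and let $f$ be the identity elsewhere. The rotation vector is $c[\gamma]$.

Every periodic orbit is either a contractible fixed point or has type $(n,\gamma^p)$ for a reduced $p/n\in(0,c+\varepsilon)$. Both assertions follow. ∎

### Part 2

We glue many annuli together and shear along each of them. The gluing makes the sum of the core curves highly divisible in homology, while forcing any short closed trajectory to change annulus many times. Put
$$t=4n+1,\qquad M=\lfloor8ntc\rfloor+2,\qquad K=Mt,\qquad L=M^2.$$

**The gluing pattern.** Take $2K$ symbols $U_1,\dots,U_K,D_1,\dots,D_K$, called *tracks*. List the pairs in $\{t,2t,\dots,Mt\}^2$ in increasing lexicographic order as $(i_\ell,j_\ell)$, for $1\le\ell\le L$.

For each *level* $\ell$, consider the tree whose vertices are the tracks and whose edges are all $U_iU_{i+1}$, all $D_jD_{j+1}$, and the single edge $U_{i_\ell}D_{j_\ell}$. Start with one token on each $D_j$ and none on the $U_i$. A *move* slides a token along an edge, from a *giver* to an empty *receiver*.

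At most $2K^2$ moves suffice to bring all tokens to the $U_i$. Indeed, given an occupied vertex and an empty one, shift the tokens on the path between them, starting with the token nearest the empty vertex. This takes fewer than $2K$ moves. It exchanges the states of the two vertices and leaves all other states unchanged. Do this $K$ times.

Fix such a sequence of moves for each level, and call its $r$-th move $(\ell,r)$. On each track, order the moves involving that track as follows:

* on $U_i$, by increasing lexicographic order of $(\ell,r)$;
* on $D_j$, by increasing lexicographic order of $(-\ell,r)$.

During level $\ell$, give a track the *label* $\ell$ while it holds a token, and $\ell-1$ otherwise. With the above orders, the labels agree between consecutive levels. They run from $0$ to $L$ along each $U_i$, and from $L$ to $0$ along each $D_j$. At a move of level $\ell$, the receiver's label passes from $\ell-1$ to $\ell$, and the giver's from $\ell$ to $\ell-1$.

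**The surface.** Realize each track as an annulus $(\mathbb R/\Lambda\mathbb Z)\times[0,1]$, with $\Lambda$ large. For each move involving the track, mark a unit square $[x_0,x_0+1]\times[0,1]$. Place these squares disjointly, in the prescribed order, within $0<x<\Lambda/2$. The rectangles between consecutive squares carry labels modulo $L$. We call the rectangle containing $[\Lambda/2,\Lambda]\times[0,1]$ *long*; its label is $0$.

For each move, identify the receiver's square, with local coordinates $(x,y)\in[0,1]^2$, with the giver's square, with local coordinates $(x',y')$, by
$$(x',y')=(1-y,\,x).$$
This gives a connected oriented surface $\Sigma_0$ with boundary and corners. It carries the area form $dx\wedge dy$, of total area less than $2K\Lambda$.

The surface $\Sigma_0$ retracts onto a 4-valent graph with at most $2K^2L$ vertices, so its genus is at most $2K^2L$. This number is at most $Cn^{10}$ for a constant $C=C(c)$. Cap each boundary circle with a disc, and add handles to one cap. We obtain a closed surface $\Sigma$ of any prescribed genus $g\ge Cn^{10}$.

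Put $w=\Lambda/(4n)$. Since
$$\frac{wL}{2K\Lambda}=\frac{M}{8nt}>c,$$
we can extend the area form over the caps so that the total area is $wL/c$.

**The map.** Choose a smooth nondecreasing function $\chi:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $\chi'<2$. On each track, consider the shear
$$(x,y)\mapsto(x+w\chi'(y),\,y).$$
It is the time-one map of a smooth area-preserving flow on $\Sigma$ supported in that track.

Divide the tracks into four families: the $U_i$ with $i$ odd, the $U_i$ with $i$ even, and likewise for the $D_j$. Tracks in one family are disjoint. Let $f$ be the composition of the four corresponding products of shears, with the concatenated isotopy.

**The rotation vector.** Let $Z\in H_1(\Sigma;\mathbb Z)$ be the sum of the oriented cores of the tracks. Before normalizing the area, each shear contributes $w$ times its core. So the rotation vector of $f$ is $(c/L)Z$.

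Up to sign, $Z$ is Poincaré dual to the closed form $\eta$ obtained by summing $d(\chi(y))$ over all tracks. Define $u:\Sigma_0\to\mathbb R/L\mathbb Z$ by
$$u=\begin{cases}a+\chi(y)&\text{on a rectangle with label }a,\\ \ell-1+\chi(y)+\chi(y')&\text{on a square of level }\ell.\end{cases}$$
The gluing formula and the rule for labels show that these definitions agree on all four sides of each square. On $\partial\Sigma_0$ the function $u$ takes integer values. It is therefore constant on each boundary circle, and extends by constants over the caps.

We have $du=\eta$, and $u$ has degree one along the core of $U_1$. Thus $[\eta]/L$ is a primitive integral class. It follows that $Z=Lh$ with $h$ primitive, and that the rotation vector of $f$ is $ch$.

**There are no short orbits.** Suppose that $f^m(z)=z$ with $1\le m\le n$, and that the trajectory of $z$ is not constant. This trajectory is a loop made of at most $4n$ segments, each moving in the positive $x$-direction of one track. The segments belonging to any one track have total length less than $2wn=\Lambda/2$.

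Inside a rectangle only one flow acts, so a nonconstant closed trajectory that enters a rectangle must cross it. Our loop therefore avoids the long rectangles. It cannot stay in one square either, because both $x$ and $x'$ are nondecreasing there.

So the loop visits a cyclic sequence of squares. Each step goes from a square to the next one in the order of some track. The track changes at most $4n<t$ times.

A step along a $U$-track strictly increases $(\ell,r)$, and a step along a $D$-track strictly increases $(-\ell,r)$. Hence both kinds of step occur. Divide the cycle into maximal runs of $U$-steps and of $D$-steps. Consecutive runs meet at a square shared by $U_{i_\ell}$ and $D_{j_\ell}$, where $\ell$ is the level of that square.

Consider a $U$-run from level $\ell$ to level $\ell'$, so that $\ell\le\ell'$. Each change of track within the run changes the index by one. Thus $|i_\ell-i_{\ell'}|<t$. Both indices are multiples of $t$, so
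$$i_{\ell'}=i_\ell,\qquad j_{\ell'}\ge j_\ell.$$
In the same way, a $D$-run from level $\ell$ to level $\ell'\le\ell$ satisfies
$$j_{\ell'}=j_\ell,\qquad i_{\ell'}\le i_\ell.$$

Around the cycle, the index $j$ at the junctions never decreases and the index $i$ never increases. Both are therefore constant, and all runs begin and end at one level. The level is monotone along each run, so every square of the cycle has that level. Then $r$ strictly increases at every step, which is impossible in a cycle.

Hence every periodic point of period at most $n$ has a constant trajectory, and is a contractible fixed point. ∎

## References

Statement numbers for [P], [GLP] and [GGL] refer to the arXiv versions.

[ABF1] M. S. Atallah, M. Batoréo, B. Ferreira, *The number of periodic points of surface symplectic diffeomorphisms*, arXiv:2409.14962.

[ABF2] M. S. Atallah, M. Batoréo, B. Ferreira, *Remarks on periodic points, flux, and the mean index in symplectic dynamics*, arXiv:2610.02539.

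[BCL] F. Béguin, S. Crovisier, F. Le Roux, *Fixed point sets of isotopies on surfaces*, J. Eur. Math. Soc. 22 (2020), 1971–2046.

[BS] G. Baumslag, A. Steinberg, *Residual nilpotence and relations in free groups*, Bull. Amer. Math. Soc. 70 (1964), 283–284. See also G. Baumslag, same title, J. Algebra 2 (1965), 271–282.

[CPZ] D. Cristofaro-Gardiner, R. Prasad, B. Zhang, *Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms*, arXiv:2110.02925.

[F] J. Franks, *Realizing rotation vectors for torus homeomorphisms*, Trans. Amer. Math. Soc. 311 (1989), 107–115.

[Fa] A. Fathi, *Structure of the group of homeomorphisms preserving a good measure on a compact manifold*, Ann. Sci. École Norm. Sup. (4) 13 (1980), 45–93.

[FH] J. Franks, M. Handel, *Periodic points of Hamiltonian surface diffeomorphisms*, Geom. Topol. 7 (2003), 713–756.

[GGL] A. García-Sassi, P.-A. Guihéneuf, P. Lessa, *Geodesic tracking and the shape of ergodic rotation sets*, arXiv:2312.06249.

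[GLP] P.-A. Guihéneuf, P. Le Calvez, A. Passeggi, *Area preserving homeomorphisms of surfaces with rational rotational direction*, Ann. H. Lebesgue 8 (2025), 329–372; arXiv:2305.05755.

[GM] P.-A. Guihéneuf, E. Militon, *Homotopic rotation sets for higher genus surfaces*, arXiv:2201.08593.

[L1] P. Le Calvez, *Periodic orbits of Hamiltonian homeomorphisms of surfaces*, Duke Math. J. 133 (2006), 125–184.

[L2] P. Le Calvez, *Conservative surface homeomorphisms with finitely many periodic points*, arXiv:2008.00306.

[LT] Y.-J. Lee, C. H. Taubes, *Periodic Floer homology and Seiberg–Witten–Floer cohomology*, J. Symplectic Geom. 10 (2012), 81–164.

[MZ] M. Misiurewicz, K. Ziemian, *Rotation sets for maps of tori*, J. London Math. Soc. (2) 40 (1989), 490–506.

[OU] J. C. Oxtoby, S. M. Ulam, *Measure-preserving homeomorphisms and metrical transitivity*, Ann. of Math. (2) 42 (1941), 874–920.

[P] R. Prasad, *Periodic points of rational area-preserving homeomorphisms*, Ergodic Theory Dynam. Systems (2025), doi:10.1017/etds.2025.10; arXiv:2305.05876.
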